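\documentclass{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\RT}{\mathbf{RT}}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\title{Subquadratic Ramsey--Tur\'an numbers and the\\ optimality of dependent random choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many edges can a $K_4$-free graph on $n$ vertices have if its independence number is less than $ne^{-f}$? We show that the answer is $n^2\exp(-(1+o(1))f^2/\log n)$ whenever $\sqrt{\log n\log\log n}\ll f\ll\log n$. In this range, this settles a problem of Sudakov on the logarithmic scale and gives the same formula for the number of purple edges in Ramsey colourings. The construction also shows that the exponents in the dependent random choice lemma are exactly optimal, at polynomial densities and for tuples of every size.
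\end{abstract}

\section{Introduction}

The Ramsey--Tur\'an number $\RT_s(n,t)$ is the largest number of edges of a $K_s$-free graph on $n$ vertices with independence number less than $t$. It connects Tur\'an's theorem, which applies when $t$ is large, with the off-diagonal Ramsey numbers, which determine how small $t$ can be. The survey~\cite{SS} describes the history of the subject.

The central case is $s=4$. Szemer\'edi~\cite{Sz} proved that a $K_4$-free graph with independence number $o(n)$ has at most $(1/8+o(1))n^2$ edges, and Bollob\'as and Erd\H{o}s~\cite{BE} matched this with a graph on a high-dimensional sphere. Write $t=ne^{-f}$. Fox, Loh and Zhao~\cite{FLZ} showed that the construction retains $(1/8-o(1))n^2$ edges as long as $f\ll\sqrt{\log n/\log\log n}$. In the other direction, Sudakov~\cite{Su} used dependent random choice to prove that $\RT_4(n,t)=o(n^2)$ once $f\gg\sqrt{\log n}$, and that
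\begin{equation}\label{eq:sudakov}
\RT_4(n,n^{1-1/r})<n^{2-1/(r(r+1))}
\end{equation}
for integers $r\ge2$. He asked for the behaviour of $\RT_4(n,t)$ for general $t$. Lesgourgues, Liebenau and Taylor~\cite[Question~7.1]{LLT} recently asked for the order of magnitude of $\RT_s(n,t)$, for $s\geq4$, whenever it is subquadratic.

The difficulty is to construct graphs. For example, blow-ups of the Ramsey graphs of Mattheus and Verstra\"ete~\cite{MV} give only $n^{2-1/(2r)-o(1)}$ edges in~\eqref{eq:sudakov}. Our first theorem determines the rate at which the edge density decays, including the leading constant, starting just beyond the transition.

\begin{theorem}\label{thm:main}
If $\sqrt{\log n\log\log n}\ll f\le(\log n)/20$, then
\[
\RT_4(n,ne^{-f})=n^2\exp\left(-\Big(1+O\Big(\frac f{\log n}\Big)+o(1)\Big)\frac{f^2}{\log n}\right),
\]
with an absolute implicit constant. In particular, for fixed $0<\eta\le1/20$ and large $n$,
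\[
\RT_4(n,n^{1-\eta})=n^{2-\eta^2+O(\eta^3)}.
\]
\end{theorem}

Thus the exponent in~\eqref{eq:sudakov} is correct up to $O(r^{-3})$.

The question in~\cite{LLT} arose from the following parameter. Let $g(n;s,t)$ be the largest number of purple edges in a red/blue/purple colouring of $K_n$ with no red/purple $K_s$ and no blue/purple $K_t$. The blow-up colourings of~\cite{LLT} transfer our result to this setting.

\begin{corollary}\label{cor:purple}
Theorem~\ref{thm:main} also holds with $g(n;4,\cdot)$ in place of $\RT_4(n,\cdot)$.
\end{corollary}

Our second theorem concerns dependent random choice itself. For positive integers $k$ and $r\geq2$, the basic lemma of the method~\cite[Lemma~2.1]{FS} gives the following. Every graph with $n$ vertices and average degree at least $n^{1-\delta}$ has a set of at least $n^{1-k\delta}/2$ vertices in which any $r$ vertices have at least $n^{1-\delta-(r-1)/k}$ common neighbours. Kostochka and Sudakov~\cite{KS} showed that, even in dense graphs, the set and the common neighbourhoods cannot always both be of linear size. At polynomial densities we obtain the exact exponents.

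\begin{theorem}\label{thm:drc}
Let $r\ge2$ be an integer, and let $k,\delta,\eps>0$ be real numbers with $k\delta<1$ and $\delta+(r-1)/k<1$. For every large $n$ there is a graph with $n$ vertices and at least $n^{2-\delta}$ edges in which every set of at least $n^{1-k\delta+\eps}$ vertices contains $r$ vertices with at most $n^{1-\delta-(r-1)/k+\eps}$ common neighbours.
\end{theorem}

Taking $k$ slightly below, and then slightly above, an integer shows that neither exponent in the lemma can be increased while the other is kept.

Both theorems come from one construction. In its simplest form, a vertex is a long progression $Q,Q+uu^\top,Q+2uu^\top,\dots$ of quadratic forms, and its neighbours are the vectors at which all these forms nearly vanish. If a form of one vertex exceeds a form of another by a sufficiently positive definite form, the two have very few common neighbours. To find many such pairs in an arbitrary large set of vertices, we run a random walk that takes one step along a progression and then switches to another progression through the same form. Its displacement is a sum of matrices $uu^\top$, so it is automatically positive semidefinite.

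The use of positivity goes back to Behrend~\cite{Be}, and the two-sided shape of the graph to~\cite{BE}. Counting by means of a stationary walk is standard; see, for example,~\cite{AHL}. We also superimpose independent copies of a graph to destroy its independent sets, in the spirit of Alon and R\"odl~\cite{AR}.

\medskip\noindent{\bf Organisation.}
Section~\ref{sec:prelim} collects general tools, and Section~\ref{sec:forms} develops the construction. Theorem~\ref{thm:drc} is proved in Section~\ref{sec:drc}, and Theorem~\ref{thm:main} and Corollary~\ref{cor:purple} in Section~\ref{sec:K4}. Section~\ref{sec:conc} discusses what remains open.

\section{Preliminaries}\label{sec:prelim}

{\bf Notation.}
Logarithms are natural, and $f\ll f'$ means $f=o(f')$. Finite sets, boxes and their products carry the uniform probability measure, denoted by $\mu$. Densities are taken with respect to $\mu$ unless we specify Lebesgue measure. All sets and graphs on these spaces are measurable, and graphs have no loops.

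\subsection{Sampling}

The following lemma passes from a graph on a probability space to a finite graph. Its proof is the fingerprint argument of Kleitman and Winston~\cite{KW}. We call a graph $H$ on $\Omega$ \emph{$(\gamma,\rho)$-dense} if, for every $U\subseteq\Omega$ with $\mu(U)\ge\gamma$, two independent uniform points of $U$ are adjacent with probability at least $\rho$.

\begin{lemma}\label{lem:sample}
Let $0<\gamma,\rho<1$, let $H$ be $(\gamma,\rho)$-dense, and let $n$ be large with $\gamma\rho n\ge100\log^2n$. Sample at most $n$ independent points of $\Omega$. With probability at least $1-n^{-5}$, the graph that $H$ induces on the sample has independence number at most $5\gamma n$.
\end{lemma}

\begin{proof}
For $U\subseteq\Omega$, let $U^-=\{x\in U:\mu(N_H(x)\cap U)<\rho\mu(U)/2\}$. If $\mu(U)\ge2\gamma$, then $\mu(U^-)<\mu(U)/2$, as otherwise the hypothesis would fail for $U^-$.

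Let $I$ be an independent set in the sample, and start with $U=\Omega$. While $\mu(U)\ge2\gamma$, replace $U$ by $U^-$ if $I\subseteq U^-$, and otherwise by $U\setminus N_H(x)$ for some $x\in I\setminus U^-$. We always have $I\subseteq U$, and each step multiplies $\mu(U)$ by at most $1-\rho/2$. Since $\gamma\ge1/n$, there are at most $F=3\rho^{-1}\log n$ steps.

Record the type of each step and the indices of the sample points used. There are at most $(n+2)^F\le e^{\gamma n/25}$ records. Fix one and reveal the points that it uses. This determines the final set $U$, of measure less than $2\gamma$. By Chernoff's bound, $U$ contains more than $4\gamma n$ of the other points with probability at most $e^{-2\gamma n/3}$. A union bound completes the proof, since $F\le\gamma n$.
\end{proof}

A large subset of a product space cannot be concentrated in every coordinate.

\begin{lemma}\label{lem:product}
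Let $U\subseteq V\times Z^L$ have measure at least $\gamma$, and let $\emptyset\ne J\subseteq[L]$. There are $i\in J$ and $U'\subseteq U$ with $\mu(U')\ge\mu(U)/(2L)$ such that the $i$th $Z$-coordinate of a uniform point of $U'$ has density at most $2L(2/\gamma)^{1/|J|}$.
\end{lemma}

\begin{proof}
Let $Z_i\subseteq Z$ be the set on which the density of the $i$th coordinate of a uniform point of $U$ exceeds $(2/\gamma)^{1/|J|}$. Then $\prod_{i\in J}\mu(Z_i)\le\gamma/2\le\mu(U)/2$. Hence, for some $i\in J$, the set $U'=\{x\in U:x_i\notin Z_i\}$ has measure at least $\mu(U)/(2L)$. This set has the required property.
\end{proof}

\subsection{Random matrices}

Let $A$ be a $d\times d'$ matrix of independent standard Gaussians, with $d'\ge d$. Wishart's formula~\cite[Theorem~3.2.1]{Mu} states that $AA^\top$ has Lebesgue density
\begin{equation}\label{eq:wishart}
\frac{(\det W)^{(d'-d-1)/2}\,e^{-\tr(W)/2}}{2^{dd'/2}\,\pi^{d(d-1)/4}\prod_{j=0}^{d-1}\Gamma((d'-j)/2)}
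\end{equation}
at a positive definite matrix $W$, the coordinates being the entries on and above the diagonal. The denominator is at least $1$ when $d'\ge d+3$. The uniform law on $[-1,1]$ is at most $3$ times the standard Gaussian law. So if the entries of $A$ are instead uniform in $[-1,1]$, the density is at most $3^{dd'}$ times~\eqref{eq:wishart}.

We also need a small-ball estimate. Let $v$ be uniform in a box centred at the origin, and let $\psi$ be a linear map sending the box into $[-c,c]^d$. Then
\begin{equation}\label{eq:ball}
\mathbb P\big[\|\psi(v)\|_\infty\le\zeta\big]\ge\lceil c/\zeta\rceil^{-d}.
\end{equation}
Indeed, some translate of $[-\zeta,\zeta]^d$ has at least this probability. By the Brunn--Minkowski inequality, the probability of a translate is an even log-concave function of its centre, so it is largest at the origin.

\section{Progressions of quadratic forms}\label{sec:forms}

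The construction has three integer parameters: $T\ge32$, $a\ge T$ and $N\ge a^C$, where $C$ is sufficiently large in terms of $T$. Unless stated otherwise, implicit constants depend only on $T$. Thus a factor $a^{O(1)}$ may be absorbed into any positive power of $N$ whose exponent depends only on $T$. Put
\begin{gather*}
m=T^2a,\qquad L=T^5,\qquad M=N^{mT}=N^{T^3a},\qquad K=8T^4a,\\
S=(T+1)a,\qquad \Lambda=6S,\qquad R=2\Lambda Tm^2.
\end{gather*}

\subsection{The construction}

Let $\cQ$ be the space of pairs consisting of a real symmetric $m\times m$ matrix and a real symmetric $a\times a$ matrix, with $\langle Q,Q'\rangle=\tr(Q_1Q_1')+\tr(Q_2Q_2')$. Its dimension is at most $m^2$. Write $\cQ(c)$ for the box in which all entries lie in $[-c,c]$. Let $\cV=[-1,1]^{m\times T}\times[-1,1]^a$, and for $(u,b)\in\cV$ put $\sigma(u,b)=(uu^\top,bb^\top)$. With $\|\cdot\|$ denoting the Frobenius norm,
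\begin{equation}\label{eq:square}
\langle\sigma(u,b),\sigma(w,b')\rangle=\|u^\top w\|^2+(b\cdot b')^2.
\end{equation}

Partition $[-1,1]^{m\times T}$ into $M$ cubes of side $2/N$. The \emph{label} $\lambda(w)\in[M]$ is the index of the cube containing $w$. We shall choose a map $h:[M]\to[-1,1]^a$ in Lemma~\ref{lem:list}, and we write $\widehat w=\sigma(w,h(\lambda(w)))$.

\begin{definition}
Let $Z=\cV\times\cQ(R)$. A point $z=(u,b,Q)\in Z$ has \emph{direction} $(u,b)$, label $\lambda(z)=\lambda(u)$, and \emph{states} $Q+\tau\sigma(u,b)$ for $\tau=0,\dots,\Lambda-1$. It \emph{accepts} $w\in[-1,1]^{m\times T}$ if
\[
\|u^\top w\|_\infty\le N^{-1},\qquad |b\cdot h(\lambda(w))|\le N^{-1},\qquad|\langle Q,\widehat w\rangle|\le N^{-2},
\]
where $\|\cdot\|_\infty$ is the largest absolute value of an entry. Points $z=(u,b,Q)$ and $z'=(u',b',Q')$ are \emph{compatible} if $z$ accepts $u'$ and $z'$ accepts $u$. Points $x,y\in Z^L$ are compatible if $x_i$ and $y_i$ are compatible for every $i\in[L]$.
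\end{definition}

The first condition is by far the most restrictive, and it is the same in both directions. Apply~\eqref{eq:ball} to $u$ with $u'$ fixed, and then to each of $b,b',Q,Q'$ with $u,u'$ fixed. This shows that two independent uniform points of $Z^L$ are compatible with probability at least
\begin{equation}\label{eq:p}
\big(a^{O(1)}N^{T^2+6}\big)^{-L}\ge10N^{-L(T^2+7)}.
\end{equation}

\begin{definition}
A pair $\Delta=(\Delta_1,\Delta_2)\in\cQ(ST)$ is \emph{good} if both matrices are positive definite with determinant at least $N^{-a/(2T)}$. An ordered pair $(z,z')\in Z^2$ is a \emph{link with increment $\Delta$} if $\Delta$ is good and equals a state of $z'$ minus a state of $z$.
\end{definition}

There is no link $(z,z)$, because $uu^\top$ is singular.

\subsection{Links have few common neighbours}

\begin{lemma}\label{lem:list}
We can choose $h$, and a set $\cL(\Delta)\subseteq[M]$ of size at most $K$ for each good $\Delta$, so that the following holds. If $(z,z')$ is a link with increment $\Delta$, and both $z$ and $z'$ accept $w$, then $\lambda(w)\in\cL(\Delta)$.
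\end{lemma}

\begin{proof}
If $z$ accepts $w$, then~\eqref{eq:square} gives $|\langle q,\widehat w\rangle|\le2\Lambda T^2N^{-2}$ for every state $q$ of $z$. It therefore suffices to bound the size of
\[
\cL(\Delta)=\{\lambda(w):\langle\Delta,\widehat w\rangle\le4\Lambda T^2N^{-2}\}.
\]
Choose the values of $h$ independently and uniformly. For good $\Delta$, obtain $\Delta^*$ by rounding all entries to the nearest multiple of $N^{-2}$ and adding $mN^{-2}I$ to both matrices. Then $\Delta_j\preceq\Delta_j^*\preceq\Delta_j+2mN^{-2}I$ for $j=1,2$, and there are at most $N^{3m^2}$ possibilities for $\Delta^*$.

Each cube has diameter $a^{O(1)}/N$, and $\|\Delta_1^*\|\le a^{O(1)}$. Hence there is $A=a^{O(1)}$ such that every $\lambda\in\cL(\Delta)$ satisfies the following two conditions.
\begin{enumerate}
\item[(i)] The whole cube $\lambda$ lies in the ellipsoid $\{w:\tr(w^\top\Delta_1^*w)\le A^2N^{-2}\}$.
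\item[(ii)] $h(\lambda)^\top\Delta_2^*h(\lambda)\le A^2N^{-2}$.
\end{enumerate}
Fix $\Delta^*$. The ellipsoid in (i) has volume at most $(2A/N)^{mT}(\det\Delta_1^*)^{-T/2}$, so at most $A^{mT}N^{a/4}$ labels satisfy (i). Each satisfies (ii) independently, with probability at most $(A/N)^aN^{a/(4T)}$. The product of these two bounds is at most $N^{-a/2}$. So the probability that at least $K$ labels satisfy both conditions is at most $N^{-aK/2}=N^{-4m^2}$. A union bound over $\Delta^*$ finishes the proof.
\end{proof}

We fix this choice of $h$ from now on.

\subsection{Large sets contain many links}

\begin{lemma}\label{lem:uniform}
Let $v_1,\dots,v_S\in\cV$ be independent and uniform. Then $\sum_j\sigma(v_j)$ has Lebesgue density at most $a^{O(a^2)}$, and it is good with probability at least $1-N^{-a^2/6}$.
\end{lemma}

\begin{proof}
The two components are independent matrices of the form $AA^\top$, with $(d,d')=(m,ST)$ and $(d,d')=(a,S)$ respectively. In both cases $d'-d=Ta$. By~\eqref{eq:wishart}, each has Lebesgue density at most $3^{dd'}(\det W)^{(Ta-1)/2}$. On its support the entries lie in $[-d',d']$, so $\det W\le(d')^d$ by Hadamard's inequality. This proves the first assertion. Integrating the same bound over the part of the support where $\det W<N^{-a/(2T)}$ gives at most $a^{O(a^2)}N^{-a^2/5}$, which proves the second.
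\end{proof}

All states lie in $\cQ(R+\Lambda T)$, and we take densities of states with respect to this box. Its volume exceeds that of $\cQ(R)$ by a factor of at most $(1+1/(2m^2))^{m^2}\le2$. Consequently,
\begin{equation}\label{eq:two}
\text{if $z\in Z$ is uniform, then, given its direction, each of its states has density at most $2$.}
\end{equation}
The next proposition is the main step of the paper.

\begin{proposition}\label{prop:walk}
Let $z\in Z$ be a random point with density at most $B\le N^{a/(10T)}$. Let $q$ be a uniformly chosen state of $z$, and let $\varphi$ be the density of $q$. Call a point \emph{typical} if $\varphi\ge1/\Lambda$ there. If $q'$ is an independent copy of $q$, then
\[
\mathbb P\big[q\text{ and }q'\text{ are typical, and }q'-q\text{ is good}\big]\ge B^{-S}a^{-O(a^2)}.
\]
\end{proposition}

\begin{proof}
Write $z=(v,Q)$ and $q=Q+\tau\sigma(v)$, where $\tau$ is uniform in $\{0,\dots,\Lambda-1\}$ and independent of $z$. The point $q$ is atypical with probability at most $1/\Lambda$. By~\eqref{eq:two}, the joint density of $(v,q)$ is at most $2B$. So, given any typical value of $q$, the direction $v$ has density at most $2\Lambda B$.

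Define a walk $q_0,\dots,q_S$, which may be killed, as follows. Sample $q_0$ with density $\varphi$. At step $j$, kill the walk if $q_{j-1}$ is atypical. Otherwise sample $(v_j,Q_j,\tau_j)$ from the law of $(v,Q,\tau)$ conditioned on $q=q_{j-1}$. Kill the walk if $\tau_j=\Lambda-1$, and otherwise set
\[
q_j=q_{j-1}+\sigma(v_j)=Q_j+(\tau_j+1)\sigma(v_j).
\]

We claim that the law of $q_j$, restricted to the event that $q_j$ is defined, has density at most $\varphi$. Suppose this holds for $q_{j-1}$. Then the restricted law of $(v_j,Q_j,\tau_j)$ is bounded above, as a measure, by the law of $(v,Q,\tau)$. This remains true when we discard $\tau_j=\Lambda-1$ and replace $\tau_j$ by $\tau_j+1$, because $\tau$ is uniform and independent of $(v,Q)$. The claim follows by induction.

Each step therefore kills the walk with probability at most $2/\Lambda$. With probability at least $1-(2S+1)/\Lambda\ge1/2$, the walk survives and both $q_0$ and $q_S$ are typical.

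Given $q_0$, the law of $(v_1,\dots,v_S)$ restricted to survival has density at most $(2\Lambda B)^S$, since each direction is sampled at a typical point. Moreover, $q_S-q_0=\sum_j\sigma(v_j)$. By Lemma~\ref{lem:uniform}, the probability that the walk survives and $q_S-q_0$ is not good is at most
\[
(2\Lambda)^SN^{(T+1)a^2/(10T)}N^{-a^2/6}\le1/4.
\]
Let $E$ be the set of pairs $(q,q')$ described in the proposition. We have shown that $(q_0,q_S)\in E$ with probability at least $1/4$.

By Lemma~\ref{lem:uniform} again, given $q_0$, the restricted law of $q_S$ has density at most $B^Sa^{O(a^2)}$. Here we use that $\cQ(R+\Lambda T)$ has volume $a^{O(a^2)}$. Since $1\le\Lambda\varphi(q')$ on $E$, we obtain
\[
\frac14\le B^Sa^{O(a^2)}\iint_E\varphi(q)\,d\mu(q)\,d\mu(q')\le B^Sa^{O(a^2)}\Lambda\iint_E\varphi(q)\varphi(q')\,d\mu(q)\,d\mu(q').
\]
The last integral is the probability in question.
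\end{proof}

\section{Optimality of dependent random choice}\label{sec:drc}

Here it is enough to sample the compatibility relation. A star of links in $r-1$ different coordinates will supply the required $r$ vertices.

\begin{proof}[Proof of Theorem~\ref{thm:drc}]
We may assume that $\eps<k\delta$. Let $T$ be large in terms of $r,k,\delta,\eps$, and put
\[
a=\Big\lfloor T^4\Big(\frac1{k\delta}-1\Big)\Big\rfloor,\qquad N=\big\lfloor n^{\delta/(L(T^2+7))}\big\rfloor,\qquad\gamma=n^{-k\delta+\eps/2}.
\]
In this proof, constants may depend on everything except $n$. We write $A\approx n^c$ if $\log A/\log n\to c$ as first $n\to\infty$ and then $T\to\infty$. Thus
\begin{equation}\label{eq:exponents}
N^{LT^2}\approx n^\delta,\qquad M\approx n^{1/k-\delta},\qquad n^{k\delta S/(L-r)}\approx n^{1-k\delta}.
\end{equation}
Let $X$ and $Y$ consist of $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$ independent uniform points of $Z^L$. Let $G$ be the bipartite graph joining compatible points $x\in X$ and $y\in Y$.

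\begin{claim}\label{clm:star}
With probability $1-O(n^{-5})$, every $U\subseteq X$ with $|U|>5\cdot2^L\gamma n$ contains an $r$-set $P$ with the following property: for at least $r-1$ indices $i$, some $x,x'\in P$ form a link $(x_i,x_i')$.
\end{claim}

\begin{proof}
For $F\subseteq[L]$ with $|F|\le r-2$, let $H_F$ join $x,x'\in Z^L$ if $(x_i,x_i')$ or $(x_i',x_i)$ is a link for some $i\notin F$. Put $B=2L(2/\gamma)^{1/(L-r)}$, and note that $B\le N^{2kT^2}\le N^{a/(10T)}$. Apply Lemma~\ref{lem:product}, with $V$ a single point and $J=[L]\setminus F$, and then Proposition~\ref{prop:walk}. We find that $H_F$ is $(\gamma,\rho)$-dense with $\rho=\Omega(B^{-S})$. By~\eqref{eq:exponents}, $\gamma\rho n\ge n^{\eps/4}$. So Lemma~\ref{lem:sample} shows that, with the stated probability, $\alpha(H_F[X])\le5\gamma n$ for every $F$.

The isolated vertices of $H_F[U]$ form an independent set. Hence some $x\in U$ has an $H_F$-neighbour in $U$ for every $F$. Choose $r-1$ such neighbours in turn, each time letting $F$ be the set of indices already used. Let $P$ consist of these vertices and $x$, together with arbitrary further vertices of $U$ if there are repetitions.
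\end{proof}

For an $r$-set $P\subseteq X$, let $p_j(P)$ be the probability that a uniform $w\in[-1,1]^{m\times T}$ is accepted by $x_j$ for every $x\in P$.

\begin{claim}\label{clm:generic}
With probability $1-O(n^{-5})$, every $r$-set $P\subseteq X$ and every $(r-1)$-set $F\subseteq[L]$ satisfy
\[
\prod_{j\notin F}p_j(P)\le N^{-rT^2(L-r+1)+LT}.
\]
\end{claim}

\begin{proof}
Fix $F$ and the indices of the sample points in $P$. Let $A\in[-1,1]^{m\times rT}$ and $A'\in[-1,1]^{m\times T^3}$ be independent and uniform. Considering $T^2$ independent copies of $w$ gives
\[
\mathbb E\big[p_j(P)^{T^2}\big]\le\mathbb P\big[\|A^\top A'\|_\infty\le1/N\big].
\]
At the cost of a constant factor, we may take $A$ and $A'$ to be Gaussian. Given $A$, the matrix $A^\top A'$ then has Lebesgue density at most $\det(A^\top A)^{-T^3/2}$. This has finite mean by~\eqref{eq:wishart}, as $m>rT+T^3$. The expectation above is therefore $O(N^{-rT^4})$.

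The variables $p_j(P)$ are independent. By Markov's inequality for the $T^2$th moment, the claimed bound fails with probability $O(N^{-LT^3})\le n^{-r-5}$. Now take a union bound over $P$ and $F$.
\end{proof}

Suppose that both claims hold, and let $P$ be as in Claim~\ref{clm:star}. By Lemma~\ref{lem:list}, $p_i(P)\le K/M$ for $r-1$ indices $i$. So a uniform point of $Z^L$ is compatible with all of $P$ with probability at most
\[
(K/M)^{r-1}N^{-rT^2(L-r+1)+LT}\approx n^{-(r-1)(1/k-\delta)-r\delta}=n^{-\delta-(r-1)/k}.
\]
Reveal $Y$. By Chernoff's bound and a union bound, with probability $1-O(n^{-5})$ every such $P$ has at most $n^{1-\delta-(r-1)/k+\eps}$ common neighbours.

The same argument applies with $X$ and $Y$ exchanged. Any set of at least $n^{1-k\delta+\eps}$ vertices has more than $5\cdot2^L\gamma n$ vertices on one side, so $G$ has the required property with probability $1-O(n^{-5})$. Finally, $\mathbb E[e(G)]\ge2n^{2-\delta}$ by~\eqref{eq:p}, and the exceptional outcomes contribute $o(1)$ to this expectation. Some outcome with the required property therefore has at least $n^{2-\delta}$ edges.
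\end{proof}

\section{The case of $K_4$ with sublinear independence number}\label{sec:K4}

We now add links as edges inside $X$ and inside $Y$. By Lemma~\ref{lem:list}, an edge on one side determines a short list containing a label of each of its common neighbours on the other side. If an edge of $X$ and an edge of $Y$ span a $K_4$, then each has a pair of labels on the list of the other. We use an asymmetric relation on pairs of labels to discard one of the two edges.

\subsection{Resolving conflicts}

Put $\theta=1/(4T)$. A relation $\to$ is \emph{asymmetric} if $c\to c'$ and $c'\to c$ never both hold, including when $c=c'$. We say that $c\in[M]^2$ \emph{beats} $\cL\subseteq[M]$ if $c\to c'$ for every $c'\in\cL^2$.

\begin{lemma}\label{lem:conflict}
There are an asymmetric relation $\to$ on $[M]^2$ and a triangle-free graph $\Gamma$ on a finite set $V$ with the following property. Let $\cL\subseteq[M]$ have size at most $K$. Let $(v,\lambda_1,\dots,\lambda_L)$ and $(v',\lambda_1',\dots,\lambda_L')$ be independent random elements of $V\times[M]^L$, each with density at most $M^{1-3\theta}$. Then, with probability at least $M^{-6}$, we have $vv'\in E(\Gamma)$ and $(\lambda_j,\lambda_j')$ beats $\cL$ for every $j\in[L]$.
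\end{lemma}

\begin{proof}
We may assume that $|\cL|=K$.

\emph{The relation.} For each $c\in[M]^2$, choose $W_c\subseteq[M]$ by including each element with probability $1/K$, and choose a uniformly random tournament on $[M]^2$. All choices are independent. For $c\ne c'$, put $c\to c'$ if $c'\in W_c^2$ and either $c\notin W_{c'}^2$ or the tournament directs $c$ to $c'$. This relation is asymmetric.

Let $\ell=\lceil M^\theta\rceil$ and $\beta=M^{-\theta/(2L)}$. We show that some outcome satisfies
\begin{equation}\label{eq:beat}
|\{c\in A\times A':c\text{ beats }\cL\}|\ge\beta\ell^2\quad\text{whenever }|\cL|=K\text{ and }|A|=|A'|=\ell.
\end{equation}
Put $D=\lceil\theta\log M/(8L)\rceil$. Since $N\ge a^C$, the ratio $\log M/(K\log K)$ is as large as we wish. In particular,
\[
(3K/D)^D\le M^{-2}\qquad\text{and}\qquad K^{-K}2^{-(D-1)}\ge\sqrt\beta.
\]
Fix $\cL$ and reveal $W_{c'}$ for all $c'\in\cL^2$. Call a label \emph{bad} if it lies in at least $D$ of these $K^2$ sets. Labels are bad independently, each with probability at most $(3K/D)^D$. So the probability that there are at least $2K$ bad labels is at most $M^{2K}M^{-4K}=M^{-2K}$.

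Suppose that there are fewer, and fix $A,A'$. For at least $\ell^2/2$ pairs $c\in A\times A'$, the first entry is neither bad nor in $\cL$. Such a pair beats $\cL$ provided that $\cL\subseteq W_c$ and that at most $D-1$ specified tournament edges are directed away from $c$. These events are independent for different $c$, and each has probability at least $\sqrt\beta$. By Chernoff's bound, fewer than $\beta\ell^2$ of them occur with probability at most $\exp(-\sqrt\beta\ell^2/16)$. Hence~\eqref{eq:beat} fails with probability at most
\[
M^K\big(M^{-2K}+M^{2\ell}\exp(-\sqrt\beta\ell^2/16)\big)<1.
\]

\emph{The graph.} Take a binomial random graph on $M^7$ vertices with edge probability $M^{-5}$. By the inequalities of Markov and Chernoff, some outcome has at most $M^6$ triangles and at least $M^7/5$ edges between any two, possibly overlapping, sets of size $M^6$. Delete an edge from each triangle to obtain $\Gamma$. Independent uniform elements of any two such sets are then adjacent with probability at least $M^{-5}/6$.

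\emph{The estimate.} We use the fact that, for an integer $d$, a distribution on a finite set with all atoms at most $1/d$ is a mixture of uniform distributions on $d$-sets.

With probability at least $1/2$, the variable $v$ takes a value at which its density is at least $1/2$. Conditioned on this event, its density is at most $M$, so its atoms are at most $M^{-6}$. The same holds for $v'$. Thus, with probability at least $M^{-5}/24$, both take such values and $vv'\in E(\Gamma)$.

Condition on any such values of $v,v'$. The two label vectors remain independent, with densities at most $2M^{1-3\theta}$. Let $\pi_j$ be the probability that $(\lambda_i,\lambda_i')$ beats $\cL$ for all $i\le j$. With probability at least $1-M^{-\theta}$, the vector $(\lambda_1,\dots,\lambda_{j-1})$ takes a value at which its density is at least $M^{-\theta}$. Given such a value, the atoms of $\lambda_j$ are at most $2M^{-2\theta}\le1/\ell$. The same applies to the primed vector, so~\eqref{eq:beat} gives $\pi_j\ge\beta(\pi_{j-1}-2M^{-\theta})$. Therefore $\pi_L\ge\beta^L-2LM^{-\theta}\ge M^{-\theta}$. The probability in the lemma is at least $M^{-5-\theta}/24\ge M^{-6}$.
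\end{proof}

\subsection{The $K_4$-free graph}

\begin{proposition}\label{prop:K4}
Suppose that $a\ge T^4$ and $n\ge M^{(T+2)a/L+8}$. Then there is a $K_4$-free graph $G$ on $n$ vertices with
\[
\alpha(G)\le10M^{-1+1/T}n\qquad\text{and}\qquad e(G)\ge N^{-L(T^2+7)}n^2.
\]
\end{proposition}

\begin{proof}
Let $\Omega=V\times Z^L$, and write its points as $x=(x_0,x_1,\dots,x_L)$. Call $(x,x')$ an \emph{arc of type $(i,\Delta)$}, where $i\in[L]$, if
\begin{enumerate}
\item[(i)] $x_0x_0'\in E(\Gamma)$;
\item[(ii)] $(x_i,x_i')$ is a link with increment $\Delta$; and
\item[(iii)] $(\lambda(x_j),\lambda(x_j'))$ beats $\cL(\Delta)$ for every $j\in[L]$.
\end{enumerate}
Let $H$ join two points if they form an arc in some order. By (i), $H$ is triangle-free. Put $\gamma=M^{-1+1/T}=M^{-1+4\theta}$ and $\rho=M^{-(T+2)a/L-6}$.

\begin{claim}\label{clm:dense}
The graph $H$ is $(\gamma,\rho)$-dense.
\end{claim}

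\begin{proof}
Let $\mu(U)\ge\gamma$, and take $i$ and $U'$ from Lemma~\ref{lem:product} with $J=[L]$. Let $x,x'$ be independent uniform points of $U'$, and let $q,q'$ be independently chosen uniform states of $x_i,x_i'$. The density of $x_i$ is at most $4LM^{1/L}=4LN^{a/T^2}\le N^{a/(10T)}$. By Proposition~\ref{prop:walk}, with probability at least $M^{-S/L}a^{-O(a^2)}$ both states are typical and $\Delta=q'-q$ is good.

Condition on any such values of $q,q'$. Then (ii) holds, the list $\cL(\Delta)$ is fixed, and $x,x'$ are still independent. Since $\mu(U')\ge\gamma/(2L)$, it follows from~\eqref{eq:two} that the joint density of $(q,x_0,\lambda(x_1),\dots,\lambda(x_L))$ is at most $4L/\gamma$. So, given a typical $q$, the vector $(x_0,\lambda(x_1),\dots,\lambda(x_L))$ has density at most $4L\Lambda/\gamma\le M^{1-3\theta}$. The same holds for $x'$. By Lemma~\ref{lem:conflict}, conditions (i) and (iii) hold with conditional probability at least $M^{-6}$.

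Two independent uniform points of $U$ are therefore adjacent with probability at least
\[
(2L)^{-2}a^{-O(a^2)}M^{-S/L-6}\ge M^{-(S+a)/L-6}=\rho,
\]
where we used $M^{a/L}=N^{a^2/T^2}$.
\end{proof}

Let $X$ and $Y$ consist of $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$ independent uniform points of $\Omega$. Form $G$ from $H[X]$ and $H[Y]$ by joining $x\in X$ to $y\in Y$ whenever their $Z^L$-coordinates are compatible.

Suppose that $G$ contains a $K_4$. As $H$ is triangle-free, it has two vertices on each side. Say that $(x,x')$ is an arc of type $(i,\Delta)$ in $X$, and $(y,y')$ is an arc of type $(j,\Delta')$ in $Y$. By Lemma~\ref{lem:list},
\[
c=(\lambda(x_j),\lambda(x_j'))\in\cL(\Delta')^2\qquad\text{and}\qquad c'=(\lambda(y_i),\lambda(y_i'))\in\cL(\Delta)^2.
\]
Condition (iii) for the two arcs gives $c\to c'$ and $c'\to c$, a contradiction. So $G$ is $K_4$-free.

For $n_0=M^{(T+2)a/L+8}$ we have $\gamma\rho n_0\ge M\ge100\log^2n_0$, and hence $\gamma\rho n\ge100\log^2n$ for all $n\ge n_0$. By Claim~\ref{clm:dense} and Lemma~\ref{lem:sample}, $\alpha(G)\le10\gamma n$ with probability at least $1-2n^{-5}$. By~\eqref{eq:p}, $\mathbb E[e(G)]\ge2N^{-L(T^2+7)}n^2$, and this quantity is at least $2$ because $a\ge T^4$. The outcomes with $\alpha(G)>10\gamma n$ contribute less than $1$ to the expectation, so some outcome has both required properties.
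\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\eta=f/\log n$ and $t=ne^{-f}$. The proof works for all $\eta\le1/15$.

The upper bound is Sudakov's argument~\cite{Su}. Let $G$ be $K_4$-free with $\alpha(G)<t$ and average degree $pn$. The common neighbourhood of an edge is independent, so it has size less than $t$. Let $W$ be the common neighbourhood of $k=\lceil1/\eta\rceil+1$ independent uniform vertices. By convexity, $\mathbb E|W|\ge p^kn$, while $\mathbb E[e(G[W])]\le n^2e^{-fk}/2\le t/2$. Since $|W|-e(G[W])\le\alpha(G)<t$, we obtain $p^k\le\frac32e^{-f}$. Thus
\[
\log(1/p)\ge\frac{f-1}{1/\eta+2}\ge(1-2\eta-o(1))\,\eta f.
\]

For the lower bound, fix $T\ge32$ and set
\[
a=\Big\lfloor\frac L{T+2}\Big(\frac{1-2/T}{\eta}-8\Big)\Big\rfloor,\qquad N=\Big\lceil\exp\Big(\frac{f+3}{(T-1)T^2a}\Big)\Big\rceil.
\]
Then $T^4\le a\le T^4/\eta\le T^4\log n$. Also $\log N\ge\eta f/T^7\gg\log\log n$ by the hypothesis on $f$. Hence $N\ge a^C$ for large $n$. Moreover,
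\[
\log M=(1+o(1))\frac{Tf}{T-1}\le\frac f{1-2/T},
\]
so the choice of $a$ gives $M^{(T+2)a/L+8}\le n$. Proposition~\ref{prop:K4} now provides a $K_4$-free graph $G$ with $\alpha(G)\le10e^{-f-3}n<t$ and
\[
\log\frac{n^2}{e(G)}\le L(T^2+7)\log N=\big(1+O(1/T)+O(\eta)+o(1)\big)\,\eta f.
\]
The implicit constants in this last estimate are absolute. Since $T$ may be arbitrarily large, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:purple}]
As observed in~\cite{LLT}, the graph of red and purple edges shows that $g(n;4,t)\le\RT_4(n,t)$. For the lower bound, use the preceding proof with $\lceil n/2\rceil$ vertices and with $f+1$ in place of $f$. This gives a $K_4$-free graph $G$ with $2\alpha(G)<ne^{-f}$.

Apply the blow-up colouring of~\cite{LLT}. That is, replace each vertex $v$ by $v^1,v^2$. For each edge $vw$ of $G$, colour $v^1w^1,v^2w^2$ red and $v^1w^2,v^2w^1$ purple. Colour all other pairs blue, and delete one vertex if $n$ is odd. There is no red/purple $K_4$, every blue/purple clique has at most $2\alpha(G)$ vertices, and at least $2e(G)-n$ edges are purple.
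\end{proof}

\section{Concluding remarks}\label{sec:conc}

{\bf Polynomial independence number.}\\
For fixed $\eta$, Theorem~\ref{thm:main} leaves an error of order $\eta^3$ in the exponent, whereas the exponents in Theorem~\ref{thm:drc} are exact. The loss in our lower bound comes from making the two sides triangle-free and from the additional labels needed to resolve conflicts.

\begin{question}
What is the exact exponent of $\RT_4(n,n^{1-\eta})$ for fixed $0<\eta<2/3$?
\end{question}

\noindent{\bf The transition.}\\
By Theorem~\ref{thm:main} and monotonicity, $\RT_4(n,ne^{-f})\ge n^2/(\log n)^{O(1)}$ holds if and only if $f=O(\sqrt{\log n\log\log n})$. We cannot reach constant density, because the construction needs $N\ge a^C$. The gap between the results of~\cite{FLZ} and~\cite{Su} therefore remains.

\begin{question}
Is $\RT_4(n,ne^{-f})=\Omega(n^2)$ whenever $f\ll\sqrt{\log n}$?
\end{question}

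\noindent{\bf Larger cliques.}\\
We have not addressed the question of~\cite{LLT} for $s\ge5$. Theorem~\ref{thm:drc} provides tuples of any size with few common neighbours. The remaining difficulty is to make these tuples the cliques of a graph with small independence number, without creating other cliques with many common neighbours.

\end{document}
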